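\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Q}[1]{\mathbb{Q}(\sqrt{#1})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fro}{\mathfrak{o}}
\newcommand{\Frp}{\mathfrak{p}}
\newcommand{\nm}{\mathrm{n}}
\newcommand{\qf}[1]{\langle #1 \rangle}
\newcommand{\Case}[1]{\medskip\noindent\mbox{\bf Case #1}}
\newtheorem{Rmk}{Remark}
\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}

\title[Binary regular Hermitian lattices]{Binary regular Hermitian lattices\\ over all imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the positive definite binary regular Hermitian lattices over all imaginary quadratic fields, without assuming normality. Such a lattice is regular if and only if its associated quaternary form is similar to one of $180$ explicit forms. A field admits a binary regular Hermitian lattice if and only if some prime $p\le 37$ does not split in it.
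\end{abstract}

\maketitle

\section{introduction}

Following Dickson, a positive definite quadratic form is called \emph{regular} if it represents every integer that it represents locally. Watson proved that the primitive regular ternary forms lie in finitely many classes. Jagy, Kaplansky and Schiemann \cite{JKS} reduced the possibilities to $913$ and proved the regularity of all but $22$ of them.

For binary Hermitian lattices, the universal ones were determined by Earnest and Khosravani \cite{EK1}, Iwabuchi \cite{Iw}, and J.-H. Kim and Park \cite{KP}. Finiteness theorems for the regular ones are due to Earnest and Khosravani \cite{EK2} and to Chan and Rokicki \cite{CR}. Extending Rokicki's work on diagonal lattices \cite{Ro}, B. M. Kim, J. Y. Kim and Park \cite{KKP} gave a list of $68$ binary regular lattices that are \emph{normal}, meaning that norm and scale agree. These lie over twelve fields. The subnormal case was left open. In \cite{KKP2} the same authors settled the part of it in which the lattice is even and represents all positive even integers.

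In this article we remove the hypothesis of normality. There are then infinitely many regular lattices, over infinitely many fields, but regularity depends only on the associated quaternary form. We prove that exactly $180$ forms occur up to scaling (Theorem \ref{main}). We also prove that the fields which occur are those in which some prime $p\le37$ is not split (Theorem \ref{fields}). It turns out that two lattices listed in \cite{KKP} are not regular (Remark \ref{corr}).

From \cite{KKP} we take the use of Watson transformations, of essential and exceptional numbers, and of regular ternary sublattices. To treat all fields at once, we forget the given field and rebuild the lattice from a binary quadratic sublattice spanned by short vectors. We also use the classical relation with quaternion orders (see \cite{KN}, \cite{SZ}) and Eichler's theory of Brandt matrices. No computer search is used. The entries of our tables are decided by the elementary equation $(\star)$ below.

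\section{Preliminaries}

Let $E$ be an imaginary quadratic field with discriminant $d_E$, ring of integers $\Fro$ and norm form $\nm$. Let $(L,H)$ be a positive definite binary Hermitian $\Fro$-lattice. We scale $H$ so that the values $Q(x)=H(x,x)$ generate $\Z$, and call the quaternary $\Z$-lattice $(L,Q)$ the \emph{associated form}. Put $B(x,y)=\operatorname{Tr}H(x,y)$, and let $\#$ denote the dual under $B$. A positive integer is \emph{eligible} if it is represented by every $L_p=L\otimes\Z_p$. So $L$ is regular when it represents all eligible integers.

The values of $H$ lie in the inverse different. We have $\det B=N^2$, where $N=N(L)$ is $|d_E|$ times the volume of $L$. Locally, $NQ$ on $L^\#$ is given up to a unit by the adjugate of the Gram matrix of $H$. Hence
\begin{equation}\label{level}
N\,Q(L^\#)\subset\Z .
\end{equation}

\begin{Lem}\label{local}
Put $k=v_p(N)$ and $e=v_p(d_E)$. Then $L_p$ represents all of $\Z_p$, except in the following two cases.
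\begin{itemize}
\item[(U)] $p$ is inert and $k\ge2$. Then $L_p\cong \nm\perp p^k\nm$. It represents all units and no element of valuation $1$.
\item[(R)] $p$ is ramified and $k\ge 2e$. Then $L_p\cong u(\nm\perp\epsilon p^{k-e}\nm)$ with units $u,\epsilon$. The units it represents form the coset $u\,\nm(\Fro_p^\times)$.
\end{itemize}
\end{Lem}

\begin{proof}
Write $L_p=\Fro_px+\Fro_pz$ with $Q(x)=u$ a unit. If $H(z,x)\in\Fro_p$, then $x$ splits $L_p$ and $L_p\cong u(\nm\perp\epsilon p^{k-e}\nm)$. This always holds for unramified $p$, and settles that case.

Let $p$ be ramified, with prime element $\pi$. If $H(z,x)$ has valuation $-j<0$, then $k=e-j$, and $x$ and $\pi^j(z-u^{-1}H(z,x)x)$ span a sublattice $u(\nm\perp\epsilon\nm)$. The unit norms have index two and conductor $p^e$. So $\nm\perp\epsilon p^i\nm$ represents a unit that is not a norm exactly when $i<e$. In that case it represents all units, and hence all of $\Z_p$ after multiplication by powers of $\pi$.
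\end{proof}

Let $S=S(L)$ be the set of primes of type U or R. At an odd prime of type R the eligible units have a fixed Legendre symbol, called the \emph{sign}. If $2$ has type R, they form one class modulo $4$ ($e=2$) or two classes modulo $8$ ($e=3$).

We write $(a,b,c)$ for $ax^2+bxy+cy^2$. A binary $\Z$-sublattice $F$ of $L$ is always taken with $L/F$ torsion-free.

\begin{Lem}\label{glue}
Let $F$ be a binary sublattice of $L$ of discriminant $-d$.
\begin{enumerate}
\item The projection of $L$ to $F^\perp$ carries the form $(N/d)F'$, where $F'$ is integral of discriminant $-d$. If $L$ represents $n$, then
\[
dn=F(x)+N\,F'(y)\quad\text{for some }x,y\in\Z^2. \tag{$\star$}
\]
\item Let $-d$ be fundamental. Then $(L,Q)$ is associated with a Hermitian lattice over $\Q{-d}$. Suppose also that $d/\gcd(d,N)$ is $1$ or a prime power. If $d\equiv4\pmod 8$ and $N$ is odd, suppose further that an automorphism of $F$ or $F'$ exchanges its two odd classes modulo $2$. Then $L$ is determined by $(F,N,F')$, and $(\star)$ implies that $L$ represents $n$.
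\item Let $2$ have type {\rm U}, let the form $F$ be primitive, and let $d=4\delta$ with $-\delta$ an odd fundamental discriminant. Then $F'$ is primitive. Moreover $8\mid N$ if $\delta\equiv3\pmod8$, and $N\equiv4\pmod 8$ if $\delta\equiv7\pmod 8$. If $\delta/\gcd(\delta,N)$ is $1$ or a prime, then $L$ is determined by $(F,N,F')$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $v\in L^\#$ is primitive, the ternary lattice $L\cap v^\perp$ has discriminant (half the determinant of $B$) equal to $N^2Q(v)$. By \eqref{level}, $N$ therefore divides the discriminant of every ternary sublattice. The discriminant of $F+\Z z$ is $d$ times the norm of the projection of $z$, so $F'$ is integral. Its discriminant follows from $\det B=N^2$. The projection of $L$ to $\mathbb{Q}F$ lies in $F^\#\cong d^{-1}F$, which gives $(\star)$.

(2) The lattice $L$ is given by a glue homomorphism $\phi:F'\to F^\#/F$ with $Q(\phi y)\equiv-(N/d)F'(y)$ modulo $\Z$. The $p$-part of $F^\#/F$ is $\Z/p$ for odd $p\mid d$, and $(\Z/2)^2$ or $\Z/4\times\Z/2$ for $p=2\mid d$. In each case an element is determined by its norm modulo $\Z$ up to an involution $\iota_p$. For $(\Z/2)^2$ this involution exchanges the two odd classes, and otherwise it is $-1$.

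View $F$ and $F'$ as ideals of $\Q{-d}$. Let $y_0$ generate $F'/dF'$ as a module and put $\phi_0(\alpha y_0)=\alpha\phi(y_0)$. This is a glue map that is linear over the ring of integers. No group is a union of two proper subgroups, so the $p$-part of any glue map is that of $\phi_0$ or of $\iota_p\phi_0$. Thus every glue map is linear, and $L$ is Hermitian. Under the further hypotheses at most one $p$-part is nonzero, and the change by $\iota_p$ is induced by an automorphism of $F$ or $F'$. Both remaining claims follow.

(3) In $L_2=\nm\perp2^k\nm$ the vectors of even norm form the radical of $B$ modulo $2$. So $F/2F$ is spanned by a vector $x$ of odd norm and a vector of this radical, and the $2$-part of $\phi(z)$ is determined by $B(x,z)$ modulo $2$. Expanding the Gram determinant of $F+\Z z$ modulo $2^{k+2}$ gives $F'(z)\equiv B(x,z)\pmod2$. Hence $F'$ is primitive and the $2$-part of $\phi$ is unique. The odd parts are treated as in (2).

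If $B(x,z)$ is odd, then $Q(z)$ is odd. The $2$-adic projection of such a $z$ lies in the overlattice of $F$ of discriminant $-\delta$ but not in $F$, so its norm is odd exactly when $\delta\equiv3\pmod8$. This determines the parity of $N/4$.
\end{proof}

Let $P_d$ be the principal form of discriminant $-d$, and put
\begin{gather*}
G_{15}=(2,1,2),\quad G_{20}=(2,2,3),\quad G_{24}=(2,0,3),\quad G_{35}=(3,1,3),\\
G_{39}=(2,1,5),\quad G_{40}=(2,0,5),\quad G_{51}=(3,3,5),\quad G_{55}=(2,1,7),\\
G_{56}=(3,2,5),\quad G_{60}=(3,0,5),\quad G_{68}=(3,2,6),\quad G_{115}=(5,5,7).
\end{gather*}
We denote the lattice determined by $(F,N,F')$ by
\[
F[N]\ \text{ if }F'=P_d,\qquad F[N']\ \text{ if }F'=G_d,\qquad F[N'']\ \text{ if }F'=(3,3,4),\ (2,0,7)\text{ or }(2,2,9),
\]
the last for $d=39,56,68$. For fundamental $-d$ it exists when the values of $-NF'$ are values of $F$ modulo $d$. If also $d\mid N$, it is simply $F\perp(N/d)F'$.

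Next identify $EL$ with a definite quaternion algebra $E\oplus Ej$, so that $Q$ is a multiple of the reduced norm. If $x\in L_p$ has unit norm, then $L_px^{-1}=\Fro_p+\Fro_pz$ is a ring, since its norms and traces are integral. So $L$ is a locally principal right ideal of an order $\mathcal O$ of reduced discriminant $N$. In particular, if $L$ represents $1$, then it is isometric to an order and its set of values is closed under multiplication.

Let $r$ be the number of primes of type R, and put
\[
\mu=\frac{N}{12\cdot2^r}\prod_{p\mid N}\frac{1-p^{-2}}{1-\eta_p/p}.
\]
Here $\eta_p=1,-1,0$ according as $Q$ modulo $p$ is a product of two independent linear forms, is irreducible, or is a multiple of a square. By the mass formula \cite[Chapter 26]{Vo}, $2^r\mu=\sum 1/w_i$. The sum runs over the right ideal classes of $\mathcal O$, and $2w_i$ is the number of units of the left order of the $i$-th class. Let $\sigma(n)$ and $\tau(n)$ be the sum and the number of divisors of $n$.

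\begin{Lem}\label{brandt}
Let $I$ be a locally principal right $\mathcal O$-ideal with its primitive norm form. Suppose its left and right orders have $2w$ and $2w'$ units, and put $\beta=\sqrt{(w\mu-1)(w'\mu-1)}$. If $n$ is eligible for $I$ and prime to $N$, then the number $r_I(n)$ of its representations satisfies
\[
\left|\tfrac12\mu\, r_I(n)-\sigma(n)\right|\le\beta\,\tau(n)\sqrt n .
\]
In particular $I$ represents $n$ if $g(n):=\sigma(n)/(\tau(n)\sqrt n)>\beta$.
\end{Lem}

\begin{proof}
The number $r_I(n)/(2\sqrt{ww'})$ is an entry of the symmetrized Brandt matrix of $T_n$ \cite[Chapter 41]{Vo}. There are $2^r$ characters $\chi$ trivial on the local unit norms of $\mathcal O$. They give orthonormal eigenvectors $\big(\chi(\operatorname{nrd}I_i)/\sqrt{2^r\mu w_i}\big)_i$ with eigenvalues $\chi(n)\sigma(n)$. Since $n$ is eligible, their contributions to our entry are all positive, and add up to $\sigma(n)/(\mu\sqrt{ww'})$.

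On the orthogonal complement the eigenvalues belong to cuspidal eigenforms of weight $2$ \cite{JL}, so their absolute values are at most $\tau(n)\sqrt n$ \cite{De}. The $i$-th coordinate vector projects to a vector of squared length $1-1/(w_i\mu)$ in this complement. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Watson transformation}

For $p\in S$, put $s=p^2$ in type U and $s=p$ in type R. By Lemma \ref{local}, $\Lambda_p(L)=\{x\in L: p\mid Q(x)\}$ is an $\Fro$-sublattice of index $s$ whose values generate $s\Z$. Let $\lambda_pL$ be this lattice with the form $Q/s$. Then $N(\lambda_pL)=N/s$, and at every other prime the form is only scaled by a unit. In type R the unit $u$ is replaced by $u\,\nm(\pi)/p$. An integer $n$ is eligible for, or represented by, $\lambda_pL$ exactly when $sn$ is so for $L$. This proves the following lemma.

\begin{Lem}\label{watson}
$L$ is regular if and only if $\lambda_pL$ is regular for all $p\in S$ and $L$ represents every eligible integer prime to $S$.
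\end{Lem}

We write $L^{(p)}$ for the result of applying $\lambda_p$ until $p$ leaves $S$. In type R its exponent $k$ is $2e-1$. In two situations we shall reverse the transformation.

\begin{Lem}\label{reverse}
{\rm(1)} If $2$ has type {\rm U} and $M=\lambda_2L$, then $L$ is isometric to the inverse image in $M$ of an anisotropic plane of $M/2M$.

{\rm(2)} Let $3$ have type {\rm R} with $k=2$, and let $M=\lambda_3L$ have $\eta_3=1$. Then $L$ is determined by $M$ and its own sign at $3$.
\end{Lem}

\begin{proof}
For (1), identify $M$ with $\frac12\Lambda_2(L)$. In (2), $L/M$ is an anisotropic line in the $3$-part of $M^\#/M$. This is a hyperbolic plane over $\mathbb F_3$, and it has one such line of each sign.
\end{proof}

\section{Candidates of binary regular Hermitian lattices}\label{cand}

Let $L$ be regular. In each local case we choose two eligible \emph{essential numbers} $a,b$ with $ab$ not a square. Vectors of these norms lie in a binary sublattice $F$, and $d$ is $4ab-j^2$ divided by a square, for some integer $j$. We discard every $F$ that takes an ineligible value. In particular, $d$ must be divisible by every odd prime of type R.

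Next we choose an eligible number $t$ that is not a value of $F$. Then $(\star)$ with $n=t$ gives $N\le dt$ and leaves a short list of pairs $(N,F')$. Each table shows all such pairs that satisfy the stated restrictions on $N$ and admit a glue map. They are sorted into three columns:
\begin{itemize}
\item the \emph{candidates};
\item the \emph{repeated} lattices, which contain an earlier $F$ of the same case and are candidates there;
\item the \emph{rejected} lattices, followed in parentheses by an \emph{exceptional number}, that is, an eligible $n$ for which $(\star)$ has no solution.
\end{itemize}
The local condition gives the eligible units, and ``$2$ yes'' or ``$2$ no'' tells whether $2$ is eligible.

For example, take $F=G_{15}$, $9\mid N$ and $t=11$. The values of $F$ up to $165$ that are congruent to $165$ modulo $9$ are $3$, $12$, $30$, $48$, $57$, $75$, $93$, $102$, $120$, $138$, $147$. So $NF'(y)$ is one of $162$, $153$, $135$, $117$, $108$, $90$, $72$, $63$, $45$, $27$, $18$. This yields the row $G_{15}$ of Table \ref{t4}.

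\Case{I} $S=\emptyset$. The essential numbers are $1,2$, and we obtain Table \ref{t1}.

\begin{table}[!ht]\footnotesize\centering
\begin{tabular}{l|l|p{6cm}|l|l}\hline
$F$&$t$&Candidates&Repeated&Rejected\\\hline
$P_8$&5&2, 4, 5, 6, 7, 8, 10, 12, 13, 14, 15, 16, 18, 20, 22, 23, 24, 28, 29, 31, 32, 34, 37, 38, 40&&21(7), 36(7), 39(13)\\
$P_4$&3&3, 6, 10, 11, 12&2, 4, 7, 8&\\
$P_7$&3&12, 17, 19, 21&3, 5, 6, 7, 10, 13, 14&20(5)\\\hline
\end{tabular}
\caption{$S=\emptyset$ (34 candidates)}\label{t1}
\end{table}

\Case{II} $S=\{p\}$, type U. If $p\ge7$, then $1,2,3,5$ are eligible, so $N\le40<p^2$, which is impossible. If $p=5$, the number $3$ excludes $P_4$ and $P_7$. The rest is in Table \ref{t2}.

\begin{table}[!ht]\footnotesize\centering
\begin{tabular}{l|l|l|l|l|l|l}\hline
$p$&Ess.&$F$&$t$&Candidates&Repeated&Rejected\\\hline
5&1, 2&$P_8$&7&50&&\\\hline
3&1, 2&$P_4$&7&18, 27&&\\
&&$P_7$&5&27&&\\\hline
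2&1, 3&$P_3$&5&8, 12&&\\
&&$P_{11}$&7&24, 28, 32, 40, 44, 72&8&52(13), 68(17), 76(19)\\
&&$P_{12}$&5&48&8, 24, 32&56(8)\\\hline
\end{tabular}
\caption{one prime of type U (13 candidates)}\label{t2}
\end{table}

\Case{III} $S=\{2\}$, type R. Since $L^{(2)}$ occurs in Table \ref{t1}, the odd part of $N$ is $1$, $3$ or $5$ if $e=2$, and it is $1$ if $e=3$. We obtain Table \ref{t3} after two observations.

The essential numbers $3,6$ also allow $F=(3,0,3)$. Let a vector of norm $7$ have $B$-products $2i,2j$ with the basis of $F$. The ternary discriminant $252-12(i^2+j^2)$ is divisible by $32$, so $i^2+j^2$ is $5$ or $13$. Thus $i$ or $j$ is $\pm2$, and $L$ contains $(3,4,7)\cong G_{68}$ anyway.

Suppose the eligible units are $5,7$ modulo $8$ and $2$ is not eligible. Then $\lambda_2$ preserves the coset of $u$ at every step, so we may assume $N=128$. The essential numbers $5,7$ give $F=(5,2,7)$, and $4$ is exceptional. So this case does not occur.

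\begin{table}[!ht]\footnotesize\centering
\begin{tabular}{l|l|l|l|p{4cm}|l|p{4.2cm}}\hline
Local condition&Ess.&$F$&$t$&Candidates&Rep.&Rejected\\\hline
1 mod 4, 2 yes&1, 2&$P_4$&21&16, 32, 64&&48(6), 80(6)\\
1 mod 4, 2 no&1, 6&$P_{20}$&13&$32'$, 64, 96, $128'$, 160, 256&&\\
3 mod 4, 2 yes&2, 3&$G_{20}$&11&$16'$, 32, 48, $64'$, 80, 128, 192&&$80'(4)$, $96'(4)$, 160(4)\\
3 mod 4, 2 no&3, 6&$G_{68}$&15&$32'$, $64'$, 96, $128'$, 192, $256'$&&$96''(4)$, $160''(4)$, $192''(8)$, 320(30), 384(47), $384''(16)$, 768(94)\\\hline
1, 3 mod 8&1, 3&$P_8$&35&64, 128, 256&&\\
5, 7 mod 8, 2 yes&2, 5&$G_{40}$&6&$64'$, 128&&\\
1, 7 mod 8&1, 7&$P_{24}$&17&128&&$64'(2)$\\
3, 5 mod 8&3, 5&$G_{24}$&13&64, 256&&$128'(4)$\\
&&$G_{56}$&11&128, 256, 512&64&$64''(2)$, $128''(4)$, $256''(8)$\\\hline
\end{tabular}
\caption{$S=\{2\}$, type R (33 candidates)}\label{t3}
\end{table}

\Case{IV} $S=\{3\}$, type R. Table \ref{t1}, applied to $L^{(3)}$, gives $N/3^k\in\{1,2,4,5,7,8\}$. In the two cases marked ``no'' we have $k\ge3$. We obtain Table \ref{t4}.

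\begin{table}[!ht]\footnotesize\centering
\begin{tabular}{l|l|l|l|p{3.8cm}|p{1.5cm}|p{3.6cm}}\hline
Local condition&Ess.&$F$&$t$&Candidates&Rep.&Rejected\\\hline
1 mod 3, 6 yes&1, 6&$P_{15}$&7&9, $18'$, $27'$, 36, 45, 54, 81&&$45'(3)$\\
&&$P_{24}$&13&18, 36, $36'$, $54'$, 63, 72, $108'$, 162&9, $18'$, $27'$, 54, 81&$45'(3)$, $72'(3)$, 135(27), 216(27)\\\hline
1 mod 3, 6 no&1, 10&$P_{39}$&3&27, $27''$, $54'$, 81, 108&&\\\hline
2 mod 3, 3 yes&2, 3&$G_{15}$&11&$9'$, 18, 27, $36'$, $45'$, $54'$, $81'$, 108&&45(9), 63(21), 72(9), 135(35), 162(29)\\
&&$G_{24}$&17&$18'$, 36, $36'$, 54, $54'$, $63'$, $72'$, $81'$, 108, $108'$, $162'$, 189, 243&$9'$, 18, 27&45(9), 72(9), $135'(9)$, 216(26), 324(23), 405(81)\\\hline
2 mod 3, 3 no&2, 5&$G_{39}$&14&$27'$, 54, $54''$, $81'$, $108'$, $162''$, $243'$&&135(27), $135''(9)$, 162(29), 216(27), 405(81), 486(87)\\\hline
\end{tabular}
\caption{$S=\{3\}$, type R (48 candidates)}\label{t4}
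\end{table}

The cases marked ``no'' also allow $F=(1,0,9)$ and $F=(2,2,5)$, with $d=36$. The Jordan scales of $L_3$ are $1,3,3^{k-1},3^k$. A vector orthogonal to the first component, with norm of valuation $2$, forces $k=3$ and splits $L_3$. So the glue is trivial at $3$, the form $F'$ is primitive, and $(\star)$ sharpens to $4n=F(x)+(N/9)F'(y)$. At $2$ the proof of Lemma \ref{glue}(2) applies.

For $F=(1,0,9)$, the number $3$ leaves $N=27,54,108$. For $F=(2,2,5)$, the number $6$ leaves $N=27,54,108,135,216$, and $27$ is exceptional for the last two. In each case $F'$ is determined. The lattices with $N=27,54$ contain $P_{39}$ or $G_{39}$. For $N=108$ we get two further candidates,
\[
J_1=(1,0,9)\perp3(1,0,9),\qquad J_2=(2,2,5)\perp3(2,2,5).
\]

\Case{V} $S=\{p\}$, type R, $p\ge5$. Table \ref{t1} gives $p\le37$. It also gives $N/5^k\in\{1,2,3,4,8\}$ for $p=5$, $N/7^k\le4$ for $p=7$, and $N/p^k\le2$ for $p\ge11$.

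For sign $+$ and $p=13,17,19,23,29,31,37$, take the essential numbers $1,b$ with $b=3,2,6,2,5,2,3$ respectively. For sign $-$ and $p=19,29,31,37$, take $\{2,3\}$, $\{2,3\}$, $\{3,6\}$, $\{2,5\}$. In none of these cases does $p$ divide a positive $4ab-j^2$, so they do not occur.

The other cases are in Table \ref{t5}, where $k=2$ is assumed for $p=7$ with sign $-$. If $k\ge3$ in that case, we may assume $k=3$, and the table then gives $N=343$. But $6$ is exceptional for $F=G_{35}$, and $17$ is exceptional for $F=G_{56}$.

The only triple in our tables that violates the automorphism hypothesis of Lemma \ref{glue}(2) is $(P_{20},75,P_{20})$. It gives two lattices, of which one contains $P_{15}$ and the other misses $11$.

\begin{table}[!ht]\footnotesize\centering
\begin{tabular}{l|l|l|l|l|l|l}\hline
$p$, sign&Ess.&$F$&$t$&Candidates&Repeated&Rejected\\\hline
$5,+$&1, 6&$P_{15}$&11&$25'$, 50, 75, 125&&$75'(5)$\\
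&&$P_{20}$&11&$50'$, $100'$, 200&$25'$, 50, 75&100(15)\\
$5,-$&2, 3&$G_{15}$&7&25, $50'$&&75(15), 100(25)\\
&&$G_{20}$&13&50, $50'$, 100, 125&25&$75'(5)$, $100'(5)$, 200(5), 250(22)\\\hline
$7,+$&1, 2&$P_7$&15&49, 98&&\\
$7,-$&3, 5&$G_{35}$&6&$49'$&&98(14), 147(49)\\
&&$G_{56}$&7&&$49'$&98(14), 147(49), $196''(14)$\\\hline
$11,+$&1, 3&$P_{11}$&14&121&&\\
$11,-$&2, 7&$G_{55}$&6&&&$121'(11)$, 242(11)\\
$13,-$&2, 5&$G_{39}$&7&169&&\\
$17,-$&3, 5&$G_{51}$&6&289&&\\
$23,-$&5, 7&$G_{115}$&10&&&\\\hline
\end{tabular}
\caption{$S=\{p\}$, type R, $p\ge5$ (19 candidates)}\label{t5}
\end{table}

\Case{VI} $S$ consists of two odd primes. If both have type U, they are $3$ and $5$. The essential numbers $1,2$ then give $F=P_7$, and $t=13$ gives $N\le91<225$, a contradiction.

If $q\in S$ has type R, then $q\mid N(L^{(q)})$. Comparing Tables \ref{t2}, \ref{t4} and \ref{t5}, we find that $S=\{3,5\}$, both primes have type R, $N=225$ and $\lambda_3L=P_{15}[75]$. By Lemma \ref{reverse}(2), $L$ is $3P_{15}\perp5G_{15}$ or $G_{15}\perp15P_{15}$. The first misses $7$. The second is the candidate $G_{15}[225]$.

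\Case{VII} $S=\{2,p\}$. We compare $L^{(2)}$ and $L^{(p)}$ with the previous tables.

Let $2$ have type U. If $p$ has type U, then $p=3$ and $N\in\{72,108,288,432\}$, or $p=5$ and $N\in\{200,800\}$. For $p=5$ the essential numbers $1,3$ give $P_3$ or $P_{12}$, and $t=11$ gives $N\le132$, a contradiction. If $p$ has type R, then either $p=3$ and $N/3^k\in\{4,8,16\}$, or $(p,N)$ is $(5,200)$, $(7,196)$ or $(11,484)$. For $p=5$ the sign is $-$, since otherwise the essential numbers $1,5$ give $P_{20}$, which takes the ineligible value $6$. For $p=11$ the sign is $+$.

Let $2$ have type R. Then $L^{(2)}$ is $P_{24}[72]$, $G_{24}[72']$ or $P_{20}[200]$. In the last case $\lambda_5L$ is $G_{20}[80]$ or $P_{20}[160]$, which fixes $N$ and the eligible numbers.

This gives Table \ref{t6}, apart from two subcases that we treat next.

\begin{table}[!ht]\footnotesize\centering
\begin{tabular}{l|l|l|l|l|l|l|l}\hline
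At 2&At $p$&Ess.&$F$&$t$&Candidates&Repeated&Rejected\\\hline
U&3, type U&1, 11&$P_{19}$&13&72, 108&&\\
&&&$P_{43}$&5&108&72&\\
&&&$P_{28}$&5&&108&\\\hline
U&1 mod 3, 3 yes&1, 3&$P_3$&55&36, 108&&72(15), 144(15)\\
&&&$P_{12}$&55&72, 144, 432&&216(40), 648(40)\\
U&1 mod 3, 3 no&1, 15&$P_{51}$&7&$108'$, 324&&\\
&&&$P_{60}$&7&&$108'$, 324&\\
U&2 mod 3, 3 yes&3, 5&$G_{51}$&21&$36'$, $72'$, 108, $144'$, 216, 432&&$324'(8)$, 972(8)\\
&&&$G_{60}$&11&&$36'$, 108&\\\hline
U&$5,-$&3, 5&$G_{35}$&--&200&&\\
U&$7,+$&1, 15&$P_{35}$&--&196&&\\
U&$7,-$&3, 5&$G_{35}$&--&$196'$&&\\
U&$11,+$&1, 3&$P_{11}$&--&484&&\\\hline
R&$5,-$&2, 3&$G_{20}$&--&400&&$400'(20)$\\
R&$5,+$&1, 6&$P_{20}$&--&800&&$800'(40)$\\\hline
\end{tabular}
\caption{$S=\{2,p\}$ (22 candidates)}\label{t6}
\end{table}

\smallskip\noindent(a) \emph{Both $2$ and $3$ have type {\rm R}.} Then $\lambda_3L$ is one of the five candidates of Table \ref{t3} with $3\mid N$, and $N\in\{144,288,576\}$. If $N=144$, the eligible odd numbers are $1$ modulo $4$. The sign at $3$ is then $-$, since otherwise the essential numbers $1,6$ give $P_{15}$ or $P_{24}$, which represent $19$ and $7$ respectively. As $\lambda_2$ reverses the sign at $3$, that sign is determined for each $N$. By Lemma \ref{reverse}(2) there are at most five candidates. They are
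\[
(5,4,5)[144],\quad(3,0,7)[288],\quad(1,0,33)[288],\quad(5,4,5)[576],\quad(2,2,17)[576],
\]
as their transforms in Table \ref{t7} show.

\smallskip\noindent(b) \emph{The prime $2$ has type {\rm U}, the sign at $3$ is $-$, and $3$ is not eligible.} Then $L^{(2)}$ is $G_{39}[27']$, $G_{39}[81']$ or $G_{39}[243']$. Let $\rho$ be a primitive cube root of unity, and write $x=a+b\rho$ and $y=c+f\rho$. Put
\[
M=\{(x,y)\in\Z[\rho]^2: x\equiv y\ (\mathrm{mod}\ 2)\},\qquad Q=\tfrac12(x\bar x+9y\bar y).
\]
The vectors $(2,0)$ and $(\rho,\rho)$ span $F=G_{39}$, and $F'=5c^2+ch+2h^2$ with $h=(b-f)/2$. Hence $M=G_{39}[27']$, and inside $M$ we have
\begin{align*}
G_{39}[81']&:\ c+f\equiv b\ (3),& G_{39}[243']&:\ c\equiv0,\ f\equiv b\ (3),\\
G_{39}[108']&:\ c\equiv0\ (2),\ f\equiv b\ (4),& G_{39}[162'']&:\ c\equiv0\ (2),\ c+f\equiv b\ (3).
\end{align*}

We apply Lemma \ref{reverse}(1). The two anisotropic planes of $M/2M$ are given by $x\equiv\pm y\pmod4$. The map $(x,y)\mapsto(\bar x,-\bar y)$ exchanges them and preserves $G_{39}[81']$. In $G_{39}[243']$, the sign $+$ misses $17$ and the sign $-$ misses $5$. So for $4\,\|\,N$ the candidates are
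\[
K_1=\{(x,y):x\equiv y\ (\mathrm{mod}\ 4)\},\qquad K_2=K_1\cap G_{39}[81'],
\]
with $N=108$ and $324$.

If $\lambda_2L=K_2$, then $N=1296$. The essential numbers $5,11$ give $F=(5,1,11)$, and $23$ is exceptional.

Let $\lambda_2L=K_1$, and write $x=y+4z$. The vectors of norm $5$ are the unit multiples of $(1,1)$, so we may assume $(1,1)\in L$. Then $L$ is given by $z\equiv f\theta\pmod2$ with $\theta\in\mathbb F_4$. For $\theta=0$ it misses $11$, and for $\theta=1$ it misses $9$. The other two lattices are conjugate. This leaves one candidate, with $N=432$:
\[
K_3=\{(x,y):x\equiv y+4f\rho\ (\mathrm{mod}\ 8)\}.
\]

\Case{VIII} $|S|\ge3$. By Case VI, $S=\{2,3,5\}$ and $3$ has type R. Then $S(L^{(3)})=\{2,5\}$ and $3\mid N(L^{(3)})$, contrary to Case VII.

\medskip
Tables \ref{t1}--\ref{t6} contain $169$ candidates. Together with $J_1$, $J_2$, $G_{15}[225]$, $K_1$, $K_2$, $K_3$ and the five lattices of Case VII(a), we have $180$.

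\section{Complete list of binary regular Hermitian lattices}

Every candidate is associated with a Hermitian lattice. Indeed, the first assertion of Lemma \ref{glue}(2) needs only \eqref{level} and a binary sublattice of fundamental discriminant. The four candidates written with $P_{12}$ are $P_{19}[48]$, $P_{51}[72]$, $P_{51}[144]$ and $P_{219}[432]$. The lattices $J_1,J_2,K_1,K_2,K_3$ satisfy \eqref{level} and contain binary sublattices with $d=84,120,219,219,291$.

Next, the set of candidates is closed under the Watson transformations. For fundamental $-d$, the sublattice $F\cap\Lambda_p(L)$ has index $s$ in $F$. So $\lambda_p$ sends the triple $(F,N,F')$ to $(\lambda_pF,N/s,F')$. When the transform has $S=\emptyset$, one checks by $(\star)$ that it represents $1,2,3,5,7,13$, so it is a candidate of Table \ref{t1}. Otherwise it either appears literally as a candidate or a repeated lattice, or is given in Table \ref{t7}. The entries of that table are checked by finding the indicated binary form in the transform.

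\begin{table}[!ht]\footnotesize\centering
\begin{tabular}{ll|ll|ll}\hline
$L$&Transform&$L$&$\lambda_2L,\ \lambda_pL$&$L$&$\lambda_2L,\ \lambda_pL$\\\hline
$P_{12}[48]$&$P_3[12]$&$P_{19}[72]$&$P_4[18],P_3[8]$&$G_{51}[216]$&$G_{24}[54],P_{12}[72]$\\
$G_{20}[32]$&$P_4[16]$&$P_{19}[108]$&$P_7[27],P_3[12]$&$G_{51}[432]$&$G_{51}[108],P_{12}[144]$\\
$G_{68}[32']$&$G_{20}[16']$&$P_{43}[108]$&$P_4[27],P_3[12]$&$G_{35}[200]$&$G_{20}[50],P_{11}[40]$\\
$G_{68}[96]$&$G_{20}[48]$&$P_3[36]$&$P_{15}[9],P_3[12]$&$P_{35}[196]$&$P_7[49],P_{11}[28]$\\
$G_{40}[128]$&$P_8[64]$&$P_3[108]$&$P_{39}[27],P_3[36]$&$G_{35}[196']$&$G_{35}[49'],P_{11}[28]$\\
$P_{39}[27],[27'']$&$P_{15}[9]$&$P_{12}[72]$&$P_{24}[18],P_{11}[24]$&$K_1$&$G_{39}[27'],G_{51}[36']$\\
$P_{39}[54']$&$P_{15}[18']$&$P_{12}[144]$&$P_3[36],P_{12}[48]$&$K_2$&$G_{39}[81'],K_1$\\
$P_{39}[81]$&$P_{39}[27'']$&$P_{12}[432]$&$P_3[108],P_{12}[144]$&$K_3$&$K_1,G_{51}[144']$\\
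$P_{39}[108]$&$P_{15}[36]$&$P_{51}[108']$&$P_{15}[27'],G_{51}[36']$&$(5,4,5)[144]$&$P_{24}[72],G_{20}[48]$\\
$G_{39}[27']$&$G_{15}[9']$&$P_{51}[324]$&$P_{15}[81],G_{51}[108]$&$(3,0,7)[288]$&$(5,4,5)[144],P_{20}[96]$\\
$G_{39}[54],[54'']$&$G_{15}[18]$&$G_{51}[36']$&$G_{15}[9'],P_3[12]$&$(1,0,33)[288]$&$(5,4,5)[144],G_{68}[96]$\\
$G_{39}[108']$&$G_{15}[36']$&$G_{51}[72']$&$G_{24}[18'],P_{11}[24]$&$(5,4,5)[576]$&$(3,0,7)[288],G_{20}[192]$\\
$J_1$&$P_{24}[36]$&$G_{51}[108]$&$G_{15}[27],P_3[36]$&$(2,2,17)[576]$&$(1,0,33)[288],G_{68}[192]$\\
$J_2$&$G_{24}[36']$&$G_{51}[144']$&$G_{51}[36'],P_{12}[48]$&&\\\hline
\end{tabular}
\caption{Watson transforms}\label{t7}
\end{table}

By Lemma \ref{watson} and induction on $N$, it remains to prove that \emph{each candidate represents every eligible $n$ prime to $S$.} We may assume that $n$ is square-free.

\medskip\noindent
(1) The assertion holds for all candidates not named in (2)--(5) below.

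\begin{proof}
For these lattices $\max(w,w')\mu\le3$, so $\beta\le2$. To check this, note that if $L$ represents $1$, then $2w=2w'$ is the number of vectors of norm $1$. If not, then $N>4$, so $w,w'\le3$, which suffices for $\mu\le1$. The remaining lattices have $1<\mu\le3$ and $w=w'=1$. Indeed, a unit other than $\pm1$ would make $L$ Hermitian over $\Q{-1}$ or $\Q{-3}$. This is ruled out by the number of minimal vectors or by the local structure at a prime dividing $N$.

The square-free integers with $g\le2$ form the set
\[
\Gamma=\{1,2,3,5,6,7,10,11,13,14,15,21,22,30,42\}.
\]
If $S=\emptyset$, the values are closed under multiplication. By Lemma \ref{brandt}, only the primes up to $13$ and the primes dividing $N$ need checking. For these $(\star)$ is solvable.

Let $S\ne\emptyset$, and write $n=mn_0$ with $m=\gcd(n,N)$. For each $p\mid m$, multiply $L_p$ by an element of its left order whose norm has valuation $1$. This gives a locally principal $\mathcal O$-ideal $I\subset L$ with primitive form $Q/m$, for which $n_0$ is eligible. If $p\,\|\,N$, the element can be chosen to normalize the left order. If $p^2\mid N$, then $p=2$ and $S$ contains an odd prime of type R, so every locally isomorphic order has units $\pm1$. Thus $I$ has the same $\beta$ as $L$.

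Hence $n$ is represented unless $n_0\in\Gamma$. For the few eligible $mn_0$ with $n_0\in\Gamma$, one finds that $(\star)$ is solvable. For instance, for $G_{15}[54']$ they are $2,5,11,14,26$. The first two are values of $G_{15}$. For the others, $15n-108=57,102,282$ are values of $G_{15}$.
\end{proof}

\noindent
(2) The assertion holds for $P_{11}[72]$, $P_7[98]$ and $G_{35}[196']$.

\begin{proof}
Here $\beta=3,5,3$ respectively. For the order $P_{11}[72]$, only the odd primes $p\le31$ need checking. For each of them, one of $p$, $11p-72$, $11p-216$ is a value of $P_{11}$.

For the order $P_7[98]=P_7\perp14P_7$, the primes that split in $\Q{-7}$ are values of $P_7$. So it suffices to treat products of two inert primes. Those with $g\le5$ are
\[
15,\,39,\,51,\,57,\,65,\,85,\,93,\,95,\,123,\,141,\,155,\,177,\,183,\,205,\,221,\,235,\,247.
\]
For each of them, $n-14$ or $n-28$ is a value of $P_7$.

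For $G_{35}[196']$, the relevant $n$ with $g(n)\le3$ are $3,5,13,17,19,31,33,55,69$. For each of them, $n$ or $35n-588$ is a value of $G_{35}$.
\end{proof}

\noindent
(3) The assertion holds for the lattices of Table \ref{t8}.

\begin{table}[!ht]\footnotesize\centering
\begin{tabular}{ll|ll|ll}\hline
$L$&$T$&$L$&$T$&$L$&$T$\\\hline
$P_4[64]$&$\qf{1,1,16}$&$G_{40}[128]$&$(2,4,5,4,0,0)$&$P_{11}[484]$&$(1,3,44,0,0,1)$\\
$P_8[128]$&$\qf{1,2,16}$&$P_{24}[128]$&$(1,6,6,4,0,0)$&$G_{39}[169]$&$(2,5,5,-3,1,1)$\\
$P_8[256]$&$\qf{1,2,32}$&$G_{24}[189]$&$(2,3,8,0,1,0)$&$G_{51}[216]$&$(3,5,5,2,3,3)$\\
$P_{20}[96]$&$(1,5,5,2,0,0)$&$G_{24}[243]$&$(2,3,11,3,1,0)$&$G_{51}[289]$&$(3,5,6,1,2,3)$\\
$P_{20}[128'],[256]$&$(1,5,13,2,0,0)$&$G_{24}[256]$&$(2,3,11,2,0,0)$&$G_{51}[432]$&$(3,5,9,3,0,3)$\\
$P_{20}[160]$&$\qf{1,5,8}$&$G_{56}[128]$&$(3,3,5,-2,2,2)$&$P_{51}[324]$&$(1,7,13,5,1,1)$\\
$P_{20}[200]$&$\qf{1,5,10}$&$G_{56}[256]$&$(3,5,5,2,2,2)$&$P_3[108]$&$(1,1,36,0,0,1)$\\
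$P_{20}[800]$&$\qf{1,5,40}$&$G_{56}[512]$&$(3,5,10,4,0,2)$&$P_{12}[432]$&$(1,3,37,3,1,0)$\\
$G_{20}[125]$&$(2,3,7,3,1,2)$&$P_{39}[108]$&$(1,3,10,3,1,0)$&$P_{35}[196]$&$(1,7,9,7,1,0)$\\
$G_{20}[128]$&$(2,3,7,0,2,2)$&$G_{15}[108]$&$(2,2,8,2,2,1)$&$G_{35}[200]$&$(3,3,7,3,3,1)$\\
$G_{20}[192]$&$(2,3,10,2,0,2)$&$G_{15}[225]$&$(2,2,15,0,0,1)$&$(3,0,7)[288]$&$(3,4,7,4,0,0)$\\
$G_{20}[400]$&$(2,3,20,0,0,2)$&$P_{15}[75]$&$(1,4,5,0,0,1)$&$(1,0,33)[288]$&$(1,9,9,6,0,0)$\\
$G_{68}[96]$&$(3,3,3,0,0,2)$&$P_{15}[125]$&$(1,4,9,3,1,1)$&$(5,4,5)[576]$&$(5,5,8,4,4,4)$\\
$G_{68}[192]$&$(3,3,6,2,2,0)$&$P_{11}[121]$&$(1,3,11,0,0,1)$&$(2,2,17)[576]$&$(2,5,17,-2,2,2)$\\\hline
\end{tabular}
\caption{ternary sublattices, by the coefficients of $x^2,y^2,z^2,yz,xz,xy$}\label{t8}
\end{table}

\begin{proof}
The table shows the sublattice $T=F+\Z z$ with $F'(z)=1$, or with $F'(z)=2$ for $P_{20}[128']$. Up to equivalence, all these forms are among the ternary forms proved regular in \cite{JKS}. None is one of the $22$ left open there.

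At $p\in S$, the lattice $F_p$ already represents all eligible units. At $p\notin S$, the lattice $T_p$ contains a hyperbolic plane, with two exceptions. The first is $\qf{1,5,10}$ at $2$, which still represents all of $\Z_2$. The second is $\qf{1,5,8}$ at $5$, which represents all units. So $T$ represents $n$, except possibly when $L=P_{20}[160]$ and $5\mid n$. In that case represent $n/5$ and multiply by $\sqrt{-5}$.
\end{proof}

\noindent
(4) The assertion holds for $G_{68}[N']$ with $N=32,64,128,256$.

\begin{proof}
Since $G_{68}$ represents $768/N$, each of these lattices contains the unique integral lattice $G_{68}+\Z z$ of discriminant $768$. This is $\frac12(a^2+2b^2+3c^2)$ restricted to $a\equiv b\pmod4$ and $a+b\equiv2c\pmod8$. The vectors $(1,1,1)$ and $(-3,1,-1)$ span $G_{68}$.

As $n\equiv3\pmod4$, the regular form $\qf{1,2,3}$ represents $2n$. Then $b$ is odd and $a^2+3c^2\equiv4\pmod8$. After multiplying $a+c\sqrt{-3}$ by a unit of $\Z[\rho]$, we may take $a$ and $c$ odd. A choice of the signs of $b$ and $c$ now gives both congruences.
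\end{proof}

\noindent
(5) The assertion holds for $K_1,K_2,K_3$, $G_{39}[108']$, $G_{39}[162'']$ and $G_{39}[243']$.

\begin{proof}
We use the coordinates of Case VII(b). The regular form $(1,1,9,0,0,1)$ \cite{JKS} represents all positive integers congruent to $1$ modulo $3$. So $2n=x\bar x+9y\bar y$ with $y\in\Z$. We may conjugate $x$ or $y$, and multiply either by a unit. Multiplying $x$ by powers of $\rho$ makes $b$ run through all classes modulo $3$. Multiplying $y$ by $\rho$ does not change $c+f$ modulo $3$.

Let $n$ be even, which concerns only the last three lattices. By representing $n/2$ and doubling, we may take $x$ and $y$ even. For $G_{39}[108']$, rotate both so that $4$ divides $b$ and $f$. For the other two, replace $y$ by $\rho y$ and rotate $x$.

Let $n$ be odd. Then $x$ and $y$ are odd, and $x\bar x\equiv y\bar y\pmod4$. The six units are exactly the classes of norm $1$ modulo $4$, so we can arrange $(x,y)\in K_1$. A simultaneous rotation moves this vector into $K_2$. Write $x=y+4z$. The three odd classes of $K_3$ modulo $2K_1$ have $z/y=0,1,\rho^2$ in $\mathbb F_4$. So a simultaneous rotation, after conjugating both coordinates if necessary, also moves the vector into $K_3$.

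For the other three lattices, arrange instead that $x\equiv y\equiv\rho\pmod2$, with $c=0$. A choice of the sign of $y$ gives a vector of $G_{39}[108']$. Replacing $x$ by $\rho^2\bar x=-a+(b-a)\rho$ if necessary, we have $3\nmid b$. If $3\nmid y$, a choice of the sign of $y$ gives a vector of $G_{39}[243']$. If $3\mid y$, a simultaneous rotation does.

The same normalization and choice of sign give a vector of $G_{39}[162'']$ from any representation with $3\nmid y\bar y$, whether or not $y\in\Z$. So it suffices to show $r_M(n)>r_{M_1}(n)$, where $M_1=\{(x,y)\in M:3\mid y\bar y\}$.

The $\Z[\rho]$-lattices $M$ and $M_1$ have $\mu=1$ and $\mu=3$. Both have $\{w,w'\}=\{1,3\}$. Otherwise they would admit a group $(\Z/3)^2$ of isometries. It would preserve the plane $y=0$ spanned by the minimal vectors, and so contain $(x,y)\mapsto(x,\rho y)$, which preserves neither lattice. Lemma \ref{brandt} now gives
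\[
r_M(n)=2\sigma(n),\qquad r_{M_1}(n)\le\tfrac23\big(\sigma(n)+4\tau(n)\sqrt n\big).
\]
This suffices when $g(n)>2$. The remaining cases $n=5,11$ follow from $10=1+9$ and $22=13+9$.
\end{proof}

Thus all candidates are regular. Candidates from different local cases have different eligible numbers. Within one case, two candidates with the same $N$ differ in their quaternion algebra, in $\eta_2$, or in the number of vectors of some norm at most $4$. We have proved the following theorem.

\begin{Thm}\label{main}
A positive definite binary Hermitian lattice over an imaginary quadratic field, normal or not, is regular if and only if its associated form is isometric to one of the following $180$ forms:
\begin{enumerate}
\item the $169$ forms in the columns ``Candidates'' of Tables \ref{t1}--\ref{t6};
\item $J_1$, $J_2$, $K_1$, $K_2$, $K_3$ and $G_{15}[225]$;
\item $(5,4,5)[144]$, $(3,0,7)[288]$, $(1,0,33)[288]$, $(5,4,5)[576]$ and $(2,2,17)[576]$.
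\end{enumerate}
These forms are pairwise non-isometric, and all of them occur. Exactly $34$ are universal, and the largest value of $N$ is $800$.
\end{Thm}

The next proof moves between maximal orders by means of a split prime, an idea that goes back to Linnik.

\begin{Thm}\label{fields}
An imaginary quadratic field $E$ admits a positive definite binary regular Hermitian lattice if and only if some prime $p\le37$ does not split in $E$.
\end{Thm}

\begin{proof}
The quaternion algebra of a regular lattice contains $E$ and is ramified at some prime $q$, which cannot split in $E$. Watson transformations preserve the algebra, so $q$ divides some $N$ in Table \ref{t1}. Hence $q\le37$.

Conversely, let $q\le37$ be the least prime that does not split. Then $\Fro$ lies in a maximal order $\mathcal O$ of the algebra ramified at $q$ and $\infty$. Table \ref{t1} contains a universal maximal order of this algebra, the one with $N=q$. It suffices to embed $\Fro$ in it, since it then becomes a Hermitian $\Fro$-lattice. For $q=2,3,5,7,13$ all maximal orders are conjugate, and we are done.

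For $q=11,17,19,23,29,31,37$, the Brandt matrices of $T_2$ (the supersingular $2$-isogeny graphs) are
\[
\begin{pmatrix}1&2\\3&0\end{pmatrix},\
\begin{pmatrix}2&1\\3&0\end{pmatrix},\
\begin{pmatrix}2&1\\2&1\end{pmatrix},\
\begin{pmatrix}1&1&1\\2&1&0\\3&0&0\end{pmatrix},\
\begin{pmatrix}1&2&0\\2&0&1\\0&3&0\end{pmatrix},\
\begin{pmatrix}1&1&1\\2&1&0\\1&0&2\end{pmatrix},\
\begin{pmatrix}1&1&1\\1&0&2\\1&2&0\end{pmatrix}.
\]
Row $i$ counts, class by class, the three subideals of relative norm $2$ in an ideal of class $i$. The left order of the first class is the universal one.

Write $2\Fro=\Frp\bar\Frp$ and $I_j=\Frp^j\mathcal O$ for $j\in\Z$. The left order of each $I_j$ contains $\Fro$, and $I_{j+1}$ and $2I_{j-1}$ are distinct subideals of relative norm $2$ in $I_j$. Suppose that no $I_j$ lies in the first class. The matrices show that this is impossible for $q\le29$.

For $q=31$, all $I_j$ must lie in the third class. For $q=37$, they must alternate between the last two classes. These classes have units $\pm1$, and their ideals have exactly two such subideals outside the first class. Write $I_2=\gamma I_0$. Then $\gamma I_1$ is $I_3$ or $2I_1$. The latter would give $\gamma=\pm2$, which is false. By induction $\gamma I_j=I_{j+2}$ for all $j\ge0$.

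Choose $h\ge1$ with $\Frp^{2h}=\alpha\Fro$. Then $\gamma^h=\pm\alpha\notin\mathbb Q$, so $\gamma$ lies in $E$ and generates $\Frp^2$. Thus $\Fro$ has an irrational element of norm $4$. As $2$ splits, $E$ is $\Q{-7}$ or $\Q{-15}$. But $3$ splits in neither field, contrary to the choice of $q$.
\end{proof}

\begin{Rmk}
Theorem \ref{main} gives all regular lattices over any particular field $\Q{-m}$. Multiplication by $\sqrt{-m}$ is skew-adjoint, so it has the form $v\mapsto\alpha v+v\alpha'$ with pure quaternions $\alpha,\alpha'$. Its square is a scalar only if $\alpha=0$ or $\alpha'=0$. Hence the binary regular $\Fro$-lattices are, up to scaling, those obtained by embedding $\Fro$ in the left or right order of one of the $180$ lattices.
\end{Rmk}

\begin{Rmk}\label{corr}
Let $\omega=(1+\sqrt{-15})/2$. The list in \cite{KKP} contains the lattices $\left(\begin{smallmatrix}2&\omega\\\bar\omega&2\end{smallmatrix}\right)\perp\qf{5}$ and $\left(\begin{smallmatrix}2&\omega\\\bar\omega&2\end{smallmatrix}\right)\perp\qf{9}$ over $\Q{-15}$. Their associated forms are $G_{15}\perp5P_{15}$ and $G_{15}\perp9P_{15}$. Since $G_{15}$ represents none of $10,15,26,35$, they miss the eligible numbers $15$ and $35$ respectively. So these two lattices are not regular.
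\end{Rmk}

\begin{Rmk}
The form $P_7[98]$ is associated with Rokicki's lattice $\qf{1,14}$ over $\Q{-7}$. Its regularity was proved in \cite{KKP} with a computer verification up to about $3\cdot10^{11}$. Step (2) replaces that verification by a check of seventeen numbers.
\end{Rmk}

\end{document}
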